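\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\F}{{\mathrm{F}_4}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}[1]{{}_E{#1}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SB}{SB}

\title{Generalized Rost motives as tensor factors:
varieties with an action of a group of type $\F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

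\begin{abstract}
Let $Y$ be a smooth projective variety with a rational point and an action
of the split group of type $\F$, and let $X$ be its twist by a torsor with
non-zero invariant $g_3$. We show that the Chow motive of $X$ modulo $3$ is
the tensor product of the generalized Rost motive and another motive if and
only if $g_3$ vanishes over the function field of $X$. The variety need not
be homogeneous or cellular, and its motive need not be geometrically split.
For cellular $Y$ and torsors split by a cubic extension the decomposition
holds with integral coefficients. We also obtain such a factorization for
arbitrary split semisimple groups and all primes, under a condition on the
Chow ring of $Y$.
\end{abstract}

\section{Introduction}

M.~Rost \cite{Ro98} discovered that the motive of a Pfister quadric is built
from twisted copies of one indecomposable motive. An analogue at the prime
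$3$ is due to S.~Nikolenko, N.~Semenov and K.~Zainoulline \cite{NSZ}. They
considered an anisotropic group of type $\F$ split by a cubic extension and
proved that either of its two projective homogeneous varieties of dimension
$15$ satisfies
\begin{equation}\label{nsz}
\M(X)\cong\bigoplus_{i=0}^7\mathcal R(i),
\end{equation}
where $\mathcal R$ is an integral \emph{generalized Rost motive}, a twisted
form of $\zz\oplus\zz(4)\oplus\zz(8)$.

V.~Petrov, N.~Semenov and K.~Zainoulline \cite{PSZ} then attached an
indecomposable motive $R_p(E)$ with $\zz/p$-coefficients to every torsor $E$
under a split semisimple group, and decomposed all generically split
projective homogeneous varieties of inner type into its twists. Outside the
homogeneous case, compactifications of certain torsors were studied by
N.~Karpenko and A.~Merkurjev \cite{KM18}, and twisted cellular varieties by
Petrov and Semenov \cite{PS21}. All these motives become \emph{split}, i.e.,
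finite sums of twisted Lefschetz motives, over a field extension. The proofs
depend on this fact and on the Rost Nilpotence Theorem.

Our aim is to show that \eqref{nsz} is a special case of a theorem on
arbitrary smooth projective varieties with a group action. The multiplicity
of the Rost motive is then no longer a collection of integers, but a motive
$N$. Throughout, varieties are geometrically integral,
$\tw Y=(E\times Y)/G$ is the twist of a $G$-variety $Y$ by a $G$-torsor $E$,
and $g_3$ is the $3$-primary component of the Rost invariant.

\begin{thm}\label{mainthm}
Let $G$ be the split group of type $\F$ over a field $k$, let $E$ be a
$G$-torsor, $Y$ a smooth projective $G$-variety and $X=\tw Y$. Assume that
$g_3(E)$ is non-zero over $k(Y)$; for instance, $g_3(E)\ne0$ and $Y$ has a
rational point. Then $g_3(E)$ vanishes over $k(X)$ if and only if there is a
Chow motive $N$ such that
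\begin{equation}\label{maindec}
\M(X;\zz/3)\cong R_3(E)\otimes N.
\end{equation}
In this case the following holds.
\begin{itemize}
\item[(a)] There is a motive $N$, unique up to isomorphism, such that
$\M({}_{E'}Y_F;\zz/3)\cong R_3(E')\otimes N_F$ for every field extension
$F/k$ and every torsor $E'$ over $F$ with $g_3(E')\neq0$. It satisfies
$$\M(Y;\zz/3)\cong N\oplus N(4)\oplus N(8).$$
\item[(b)] If $E$ splits over a cubic extension and the integral motive of
$Y$ is split, then
$$\M(X;\zz)\cong\bigoplus_i\mathcal R(i)^{\oplus a_i},$$
where $\mathcal R$ is an indecomposable motive depending only on $E$, and
$\sum a_it^i$ is the Poincar\'e polynomial of $Y$ divided by $1+t^4+t^8$.
\end{itemize}
\end{thm}

For $Y=G/P_1$ and $Y=G/P_4$ part (b) is the decomposition \eqref{nsz}. More
generally, $g_3(E)$ vanishes over $k(X)$ whenever $Y$ admits an equivariant
rational map to $G/H$, where $H$ lies in a proper parabolic subgroup, lies in
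$\mathrm{Spin}_9$, or is finite of order prime to $3$. In small dimensions
there is no condition to check.

\begin{thm}\label{smallthm}
Let $k$ have characteristic $0$, and let $\mathcal G$ be the group of type
$\F$ defined by a torsor $E$ with $g_3(E)\neq0$. Let $X$ be a smooth
projective variety with a non-trivial action of $\mathcal G$. If
$\dim X<24$, or if $X$ is geometrically spherical, then \eqref{maindec} holds
for some $N$. The bound $24$ is optimal for every such $\mathcal G$.
\end{thm}

The last result concerns all groups and all primes. Call a torsor
\emph{$p$-split} if it splits over a finite extension of degree prime to $p$,
and write $\Ch=\CH/p$. Let $B\subset G$ be a Borel subgroup. If $Y$ has a
point over a finite extension $k'/k$, then it has a $B$-fixed point over
$k'$. We choose one and denote by $\iota\colon(G/B)_{k'}\to Y_{k'}$ the
resulting equivariant map.

\begin{thm}\label{genthm}
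Let $G$ be a split semisimple group over $k$, $E$ a $G$-torsor and $p$ a
prime. Let $Y$ be a smooth projective $G$-variety having a point over an
extension $k'/k$ of degree prime to $p$, and let $X=\tw Y$. Consider the
conditions:
\begin{itemize}
\item[(i)] $E$ is $p$-split over $k(X)$;
\item[(ii)] $\M(X;\zz/p)\cong R_p(E)\otimes N$ for some motive $N$;
\item[(iii)] the ring $\Ch(G/B)$ is generated by $\iota^*\Ch(Y)$ and by the
cycles coming from $\tw{(G/B)}$.
\end{itemize}
Then {\rm(iii)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(i)}. The three
conditions are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] the map $\Ch(Y)\to\Ch(Y_L)$ is onto, where $L$ is the function
field of $\tw{(G/B)}$;
\item[(b)] $\operatorname{char}k=0$ and $\tw{(G/B)}$ is a $p$-generic
splitting variety of a non-zero symbol in $H^{n+1}(k,\mu_p^{\otimes n})$,
$n\geq1$;
\item[(c)] $G$ is simple of type $\mathrm A$ or $\mathrm C$;
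\item[(d)] $G$ is simply connected of type $\mathrm G_2$, $\F$, $\mathrm E_6$
or $\mathrm E_7$; or $G$ has type $\mathrm E_8$, $p$ is odd and
$\operatorname{char}k=0$.
\end{itemize}
\end{thm}

We use the decomposition of the variety of complete flags from \cite{PSZ} as
an input. Its extension to other generically split flag varieties is the case
$Y=G/P$ of (a). The authors of \cite{NSZ} expected a generically cellular
splitting variety of a symbol to decompose into Rost motives. Case (b) gives
a form of this expectation for twisted $G$-varieties, with no cellularity
assumption. We do not know whether (i) implies (ii) outside the listed cases,
nor whether \eqref{maindec} has an integral version for every $Y$. For
$\mathrm{PGL}_2$ the integral version is false (see \ref{sharpint}).

The proof cannot proceed by lifting idempotents on $X$ from a splitting
field, since we have neither Rost nilpotence nor the Krull--Schmidt theorem
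for $X$. Instead we realize $\M(X)$ as a summand of $\M(Y)\otimes\M(Z)$,
where $Z=\tw{(G/B)}$, by an idempotent which is a sum of external products.
Nilpotence is then needed only in the second factor. The use of equivariant
correspondences on $G/B$ follows \cite{PS17} and \cite{CNZ}.

Section \ref{ratcyc} fixes the notation and recalls the results of
\cite{PSZ}. Section \ref{flags} deals with correspondences over the variety
of complete flags. In Section \ref{admcyc} we produce the cycle from which
the idempotent is made. In Section \ref{constr} we construct $N$ and prove
the three theorems.

\section{Motives and rational cycles}\label{ratcyc}

This section collects the background material. Our references are \cite{EKM}
for motives and \cite{EG98} for equivariant Chow groups.

\begin{ntt}
The coefficient ring $\Lambda$ is $\zz$ or $\zz/p$, and $\CH$ stands for Chow
groups with coefficients in $\Lambda$. The functor $X\mapsto\M(X)$ is
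covariant. We put $\End^*(M)=\bigoplus_i\Hom(M(i),M)$, so that
$\End^*(\M(X))=\CH(X\times X)$. For $s\in\CH(X)$ let $m(s)\in\End^*(\M(X))$
be the multiplication by $s$, i.e., the push-forward of $s$ along the
diagonal. If $\M(W)$ is split, then $\CH(V\times W)=\CH(V)\otimes\CH(W)$ for
every $V$, and $\CH(W)$ does not change under field extensions.
\end{ntt}

\begin{ntt}\label{relative}
Let $Z$ be a smooth projective variety. A \emph{correspondence over $Z$} from
$V$ to $W$ is an element of $\CH(V\times W\times Z)$. Such correspondences
are composed with $Z$ as a parameter, and the composition is
$\CH(Z)$-bilinear. Push-forward along the diagonal of $Z$ turns them,
functorially, into correspondences from $V\times Z$ to $W\times Z$. The
latter commute with $\id\otimes m(b)$ for all $b\in\CH(Z)$.
\end{ntt}

\begin{ntt}\label{twisting}
From now on $G$ is a split semisimple group, $T\subset B$ are a split maximal
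torus and a Borel subgroup, $E$ is a $G$-torsor over $k$, and $Y$ is a smooth
projective $G$-variety. We set
$$\Fl=G/B,\qquad Z=\tw\Fl,\qquad X=\tw Y,\qquad L=k(Z).$$
The torsor $E$ splits over a field if and only if $Z$ has a point over it. We
fix a trivialization of $E_L$.

For a smooth $G$-variety $W$ there is the \emph{twisting map}
$$\CH_G(W)\to\CH_G(E\times W)=\CH(\tw W),\qquad u\mapsto\tw u.$$
For the trivial torsor it is the forgetful map $u\mapsto\bar u\in\CH(W)$, and
$(\tw u)_L=\bar u_L$. Twisting commutes with products, pull-backs and proper
push-forwards. Hence it respects the composition of equivariant
correspondences, which is defined by the usual formula.
\end{ntt}

\begin{ntt}\label{transfer}
Let $W$ be a smooth projective $G$-variety whose integral motive is split.
Restriction to $L$ gives a map $\CH(\tw W)\to\CH(W_L)=\CH(W)$, which we also
denote by a bar. Cycles in its image are called \emph{rational}. The points
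of $G$ act trivially on $\CH(W)$. Therefore this map does not depend on the
splitting field or on the trivialization, and the Galois action on the
geometric Chow group of $\tw W$ is trivial. By the transfer argument
\cite[\S1]{PSZ}, if $z$ is rational over a finite extension $k'$, then
$[k':k]z$ is rational over $k$. In particular, if $E$ is $p$-split, then all
of $\Ch(\Fl)$ is rational.
\end{ntt}

\begin{ntt}[The motive $R_p(E)$]\label{psz}
The ring $\Ch(G)$ is the quotient of $\Ch(\Fl)$ by the ideal generated by the
first Chern classes of the characters of $T$, and these classes are rational.
It has the form
$(\zz/p)[x_1,\ldots,x_r]/(x_1^{p^{k_1}},\ldots,x_r^{p^{k_r}})$ with
$\deg x_i=d_i$. Let $(j_1,\ldots,j_r)$ be the $J$-invariant of $E$
\cite[\S4]{PSZ}. By its definition, if $j_i=0$, then $x_i$ differs from the
image of a rational cycle by a polynomial in $x_1,\ldots,x_{i-1}$. According
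to \cite[Theorem~5.13]{PSZ},
\begin{equation}\label{borel}
\M(Z;\zz/p)\cong C\otimes R,
\end{equation}
where $C$ is split, $R=R_p(E)$ is indecomposable, and the corresponding split
summand $\bar R$ of $\M(\Fl;\zz/p)$ has the Poincar\'e polynomial
\begin{equation}\label{poincare}
\prod_{i=1}^r\frac{1-t^{d_ip^{j_i}}}{1-t^{d_i}}.
\end{equation}
The Krull--Schmidt theorem holds for $\M(Z;\zz/p)$ by \cite{CM06}.

Let $Q$ be the quotient of $\Ch^{>0}(\Fl)$ by the span of rational cycles and
of products of two cycles of positive codimension. By the above, $Q$ is
concentrated in the degrees $d_i$ with $j_i>0$. A graded subring of
$\Ch(\Fl)$ which contains the rational cycles is the whole ring if and only
if its positive part maps onto $Q$.

For type $\F$ and $p=3$ we have $r=1$, $d_1=4$ and $k_1=1$. If $E$ is not
$3$-split, then $j_1=1$ and \eqref{poincare} equals $1+t^4+t^8$.
\end{ntt}

\begin{ntt}[Generic torsor]\label{generic}
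Choose an embedding of $G$ into $U=\mathrm{GL}_n$. The \emph{generic torsor}
is the generic fiber of $U\to U/G$. It is defined over $k(U/G)$ and splits
over the purely transcendental extension $k(U)$ of $k$. Since $U$ is open in
a representation of $G$, the map $\CH_G(W)\to\CH((W\times U)/G)$ is onto.
Thus the twisting map of the generic torsor is onto for every $W$.
\end{ntt}

\section{Correspondences over the variety of flags}\label{flags}

Here we compare $X$ and $Y$ over the base $Z$ and describe the ring
$\End^*(R)$. We write $Y_0$ for $Y$ equipped with the trivial action of $G$.

\begin{lem}\label{untwist}
There is an invertible $G$-equivariant correspondence of degree zero over
$\Fl$ from $Y_0$ to $Y$.
\end{lem}

\begin{proof}
Restriction to the base point of $\Fl$ identifies $G$-equivariant
correspondences over $\Fl$ with $B$-equivariant correspondences. Put
$S=\CH_B(pt)=\CH_T(pt)$. For any $B$-variety $W$ the forgetful map
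$\CH_B(W)=\CH_T(W)\to\CH(W)$ is onto with kernel $S^{>0}\CH_B(W)$. This
follows from the localization sequence, as a $T$-torsor is an iterated
complement of zero sections in line bundles.

Let $n=\dim Y$. Lift the class of the diagonal to
$\varphi\in\CH^n_B(Y_0\times Y)$ and to $\psi\in\CH^n_B(Y\times Y_0)$. Then
$\id-\psi\circ\varphi$ lies in $S^{>0}\CH_B(Y_0\times Y_0)$. The composition
is $S$-bilinear, so the $(n+1)$-st power of this element lies in
$S^{>n}\CH_B(Y_0\times Y_0)$. Having codimension $n$, it is zero. Hence
$\psi\circ\varphi$ is invertible, and so is $\varphi\circ\psi$ for the same
reason.
\end{proof}

We fix such a correspondence and denote by $\Phi$ the induced equivariant
correspondence from $Y_0\times\Fl$ to $Y\times\Fl$. It gives an isomorphism
$$\tw\Phi\colon\M(Y\times Z)\to\M(X\times Z).$$

\begin{lem}\label{kunneth}
If $G$ acts trivially on $W$, then the external product
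$$\CH(W)\otimes\CH_G(\Fl\times\Fl)\to\CH_G(W\times\Fl\times\Fl)$$
is surjective.
\end{lem}

\begin{proof}
There are finitely many orbits in $\Fl\times\Fl$. By the localization
sequence it suffices to prove the claim with $\Fl\times\Fl$ replaced by an
orbit $O$. We have $O=G\times^BA$, where the Schubert cell $A$ is a linear
representation of $T$. Therefore
$$\CH_G(W\times O)=\CH_T(W\times A)=\CH(W)\otimes\CH_T(pt)
=\CH(W)\otimes\CH_G(O).\qedhere$$
\end{proof}

The next lemma is Rost nilpotence for generically split motives
(cf.\ \cite[Prop.~3.1]{VZ08}). We need it for ideals rather than for
elements, so we include a proof.

\begin{lem}\label{nilp}
Assume that $\M(Y;\zz)$ is split and that $Z_{k(X)}$ has a $0$-cycle of
degree $1\in\Lambda$. Then the kernel of
$\End^*(\M(X))\to\End^*(\M(Y))$, $f\mapsto\bar f$, is a nilpotent ideal. In
particular, this holds for $Y=\Fl$ and $X=Z$.
\end{lem}

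\begin{proof}
The map $f\mapsto f\times[Z]$ is a homomorphism to the ring
$\CH(X\times X\times Z)$ of correspondences over $Z$. By assumption there is
a cycle on $X\times Z$ whose push-forward to $X$ is $[X]$, so this map is
injective by the projection formula. Lemma \ref{untwist} identifies its
target with
$$\CH(Y\times Y\times Z)=\End^*(\M(Y))\otimes\CH(Z).$$
If $\bar f=0$, then $f\times[Z]$ vanishes over the generic point of $Z$.
Hence it belongs to the nilpotent ideal $\End^*(\M(Y))\otimes\CH^{>0}(Z)$.
\end{proof}

\begin{ntt}
From now on $\Lambda=\zz/p$ unless stated otherwise. By \eqref{poincare} the
motive $\bar R$ is the sum of $\Lambda$ and of positive twists of $\Lambda$.
For $f\in\End^*(R)$ let $\chi(f)\in\zz/p$ be the component
$\Lambda\to\Lambda$ of $\bar f$.
\end{ntt}

\begin{lem}\label{local}
The map $\chi\colon\End^*(R)\to\zz/p$ is a ring homomorphism, and its kernel
is a nilpotent ideal.
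\end{lem}

\begin{proof}
By Lemma \ref{nilp} we may replace $\End^*(R)$ by its image $D$ in the matrix
algebra $\End^*(\bar R)$. By the same lemma and the indecomposability of $R$,
the finite ring $D_0$ of elements of degree zero has no non-trivial
idempotents. So each element of $D_0$ is nilpotent or invertible. Since
$\chi$ is multiplicative on $D_0$, the nilpotent ones are those killed by
$\chi$. Homogeneous elements of non-zero degree are nilpotent and are killed
by $\chi$ as well.

Thus a homogeneous element of $D$ lies in $\ker\chi$ if and only if it is a
singular matrix, and then it is nilpotent. It follows that $\ker\chi$ is a
two-sided ideal of codimension one. It is finite-dimensional and spanned by
nilpotent elements, so it is nilpotent by Wedderburn's theorem.
\end{proof}

\section{Admissible cycles}\label{admcyc}

In this section we single out a class of cycles on $X\times Z$ and give
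criteria for their existence.

\begin{ntt}\label{defadm}
For $\sigma\in\Ch^i(X\times Z)$ write
$$\sigma_L=\lambda(\sigma)\times1+\ldots+1\times\mu(\sigma)
\in\Ch(Y_L)\otimes\Ch(\Fl),$$
where the dots stand for terms with both factors of positive codimension (for
$i=0$ there is only one term). The map
$\mu\colon\Ch(X\times Z)\to\Ch(\Fl)$ is a ring homomorphism. The cycles
\begin{equation}\label{adm}
s=\sum_j\tw{u_j}\cdot(1\times b_j),\qquad
u_j\in\Ch_G(Y\times\Fl),\quad b_j\in\Ch(Z),
\end{equation}
form a graded subring $A$ of $\Ch(X\times Z)$. We call a homogeneous cycle
$s\in A$ \emph{admissible} if $\mu(s)$ is the class of a rational point. The
push-forward of such a cycle to $X$ is $[X]$, as one checks over $L$.
\end{ntt}

\begin{lem}\label{diagonal}
Let $Y$ and $\iota$ be as in Theorem \ref{genthm}. For every homogeneous
$\sigma\in\Ch^{>0}(X\times Z)$ we have
$\iota^*\lambda(\sigma)+\mu(\sigma)=0$ in $Q$.
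\end{lem}

\begin{proof}
The twist of $(\iota,\id)$ is a morphism $Z_{k'}\to(X\times Z)_{k'}$. The
pull-back of $\sigma$ along it has the image
$\iota^*\lambda(\sigma)+\ldots+\mu(\sigma)$ in $\Ch(\Fl)$, where the dots are
products of cycles of positive codimension. This image is rational over $k'$,
hence over $k$ by \ref{transfer}.
\end{proof}

\begin{cor}\label{iiiadm}
Condition {\rm(iii)} of Theorem \ref{genthm} implies the existence of an
admissible cycle.
\end{cor}

\begin{proof}
Every $v\in\Ch^i(Y)$ lifts to some $u\in\Ch^i_B(Y)=\Ch^i_G(Y\times\Fl)$, and
$\lambda(\tw u)=v_L$. By (iii) and the lemma, the positive part of $\mu(A)$
maps onto $Q$. The ring $\mu(A)$ also contains every rational cycle
$\bar b=\mu(1\times b)$. Hence $\mu(A)=\Ch(\Fl)$.
\end{proof}

\begin{ntt}
A second source of admissible cycles needs no point on $Y$. With $U$ as in
\ref{generic}, let $K$ be the function field of $(Y\times U)/G$, and let
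$E_Y$ be the generic fiber of $Y\times U\to(Y\times U)/G$. This is a
$G$-torsor over $K$ with function field $k(Y\times U)$. It does not depend on
$E$.
\end{ntt}

\begin{lem}\label{universal}
Assume that $E_Y$ is $p$-split. Then for every $z\in\Ch^i(\Fl)$ there is
$u\in\Ch^i_G(Y\times\Fl)$ such that $\mu(\tw u)=z$ for all $E$. In
particular, there is an equivariant cycle whose twist by any torsor, over any
extension of $k$, is admissible.
\end{lem}

\begin{proof}
By \ref{transfer} the cycle $z$ comes from the twist of $\Fl_K$ by $E_Y$.
This twist is the generic fiber of
$(Y\times\Fl\times U)/G\to(Y\times U)/G$, so the cycle lifts to some
$u\in\Ch^i_G(Y\times\Fl)$ by \ref{generic}. Extending scalars from $K$ to
$k(Y\times U)$, we see that the component of $\bar u$ in
$\Ch^0(Y)\otimes\Ch^i(\Fl)$ is $1\times z$.
\end{proof}

\begin{ntt}[Rost invariant]\label{rostinv}
Let $G$ be simple and simply connected, and let
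$r\colon H^1(F,G)\to H^3(F,\mathbb Q/\zz(2))$ be its Rost invariant. We use
the following facts.
\begin{itemize}
\item[(R1)] For $G$-torsors $E_1$, $E_2$ over $F$, the kernel of the
restriction from $H^3(F,\mathbb Q/\zz(2))$ to the function field of
$(E_1\times E_2)/G$ is generated by $r(E_2)-r(E_1)$. Indeed, this variety is
a torsor under the twist of $G$ by $E_1$, with Rost invariant $r(E_2)-r(E_1)$
\cite[Lemme~7]{Gi00}, and the kernel for a torsor is generated by its Rost
invariant \cite[Part~2, Theorem~9.10]{GMS}.
\item[(R2)] For $G$ and $p$ as in \ref{genthm}(d), a torsor is $p$-split if
and only if the $p$-primary component of its Rost invariant is zero. For
types other than $\mathrm E_8$ this follows from the triviality of the kernel
of $r$ \cite{Ga01}, applied over a maximal prime-to-$p$ extension. For
$\mathrm E_8$ see \cite{Ch10} ($p=3$) and \cite{Ch94} ($p=5$); for $p>5$ all
torsors are $p$-split.
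\end{itemize}
Recall also that $H^3(F,\mathbb Q/\zz(2))$ injects into the corresponding
group of the function field of a smooth $F$-variety with a rational point.
\end{ntt}

\begin{lem}\label{rostlem}
Let $G$ and $p$ be as in \ref{genthm}{\rm(d)}. Assume that the $p$-primary
component $\rho$ of $r(E)$ is non-zero, keeps its order over $k(Y)$, and
vanishes over $k(X)$. Then $E_Y$ is $p$-split.
\end{lem}

\begin{proof}
Let $\beta$ be the $p$-primary component of $r(E_Y)$. The function field of
$(E_K\times E_Y)/G$ is that of $(E\times Y\times U)/G$, so it contains
$k(X)$. By (R1) we get $\rho_K=c(\beta-\rho_K)$ for an integer $c$, that is,
$$(1+c)\rho_K=c\beta.$$
The field $k(Y\times U)$ splits $E_Y$ and is purely transcendental over
$k(Y)$. Hence $(1+c)\rho$ vanishes over $k(Y)$, and therefore over $k$. So
$p$ divides $1+c$ and $c\beta=0$. It follows that $\beta=0$, and (R2)
applies.
\end{proof}

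\begin{lem}\label{stablem}
Let $\operatorname{char}k=0$, and let $G$ be of type $\F$ and act
non-trivially on $Y$. If $\dim Y<24$, or if $Y$ is geometrically spherical,
then $E_Y$ is $3$-split.
\end{lem}

\begin{proof}
Let $K'$ be a maximal prime-to-$3$ extension of $K$ and $G'$ the twist of
$G_{K'}$ by $E_Y$. Since $G$ is its own automorphism group, it suffices to
show that $G'$ is split. Over $K'$ and its finite extensions, an absolutely
simple group of rank at most $4$ is split unless it has type $\mathrm A_2$,
$\mathrm D_4$ or $\F$ \cite{Ti92}. A non-split isotropic group of type $\F$
has anisotropic kernel of type $\mathrm B_3$ \cite{Ti66}. So we may assume
that $G'$ is anisotropic.

The equivariant map $E_Y\to Y$ defines a rational point on the twist of
$Y_{K'}$, lying geometrically over the generic point of $Y$. Let
$H\subset G'$ be the identity component of its stabilizer. Then $H\neq G'$
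and $\dim H\geq52-\dim Y$. As a connected subgroup of an anisotropic group in
characteristic $0$, the group $H$ is reductive and anisotropic. Hence all its
geometric simple factors have type $\mathrm A_2$ or $\mathrm D_4$. Thus
either $\dim H\leq16$, or $H$ has type $\mathrm D_4$ and dimension $28$.

Both cases are impossible if $\dim Y<24$. If $Y$ is spherical, then
$\dim Y\leq\dim B=28$, so $H$ is the subgroup of type $\mathrm D_4$ generated
by the long roots. It fixes a plane in the irreducible $26$-dimensional
representation. But a spherical subgroup fixes at most a line in an
irreducible representation, a contradiction.
\end{proof}

\section{Construction of the tensor factor}\label{constr}

We first turn an admissible cycle into a factorization of $\M(X)$. Next we
treat the converse, the uniqueness of $N$ and the passage to integral
coefficients. The theorems of the introduction are deduced at the end.

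\begin{prop}\label{factor}
If there is an admissible cycle on $X\times Z$, then there is a motive $N$
over $k$ such that
$$\M(X)\cong R\otimes N\qquad\text{and}\qquad\M(Y)\cong\bar R\otimes N.$$
\end{prop}

\begin{proof}
Write the admissible cycle $s$ in the form \eqref{adm} with homogeneous $u_j$
and $b_j$. We denote by $\pi$ the graphs of both projections
$Y\times\Fl\to Y$ and $X\times Z\to X$.

\emph{Step 1: an idempotent on $Y\times Z$.}
By the projection formula $\pi\circ m(s)\circ\pi^t=m([X])=\id$. Hence
$m(s)\circ\pi^t\circ\pi$ is an idempotent of $\M(X\times Z)$ with image
$\M(X)$. So
$$e=\tw\Phi^{-1}\circ m(s)\circ\pi^t\circ\pi\circ\tw\Phi$$
is an idempotent with $(Y\times Z,e)\cong\M(X)$.

\emph{Step 2: separation of variables.}
The composite $\Phi^{-1}\circ m(u_j)\circ\pi^t\circ\pi\circ\Phi$ is an
equivariant correspondence from $Y_0\times\Fl$ to itself. By Lemma
\ref{kunneth} with $W=Y_0\times Y_0$, it equals $\sum_lc_{jl}\otimes z_{jl}$
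for some homogeneous $c_{jl}\in\Ch(Y\times Y)$ and
$z_{jl}\in\Ch_G(\Fl\times\Fl)$. Consider the element of degree zero
$$\tilde e=\sum_{j,l}c_{jl}\otimes\bigl(m(b_j)\circ\tw{z_{jl}}\bigr)$$
of the graded algebra
$$\mathcal A=\End^*(\M(Y))\otimes_{\zz/p}\End^*(\M(Z)).$$
The external product is a ring homomorphism
$\alpha\colon\mathcal A\to\End^*(\M(Y\times Z))$. By \ref{relative} the
isomorphism $\tw\Phi$ commutes with $\id\otimes m(b_j)$. Therefore
$\alpha(\tilde e)=e$.

\emph{Step 3: the trivial torsor.}
The map $c\otimes f\mapsto c\otimes\bar f$ is a second ring homomorphism
$$\bar\alpha\colon\mathcal A\to\End^*(\M(Y))\otimes\End^*(\M(\Fl))
=\End^*(\M(Y\times\Fl)).$$
Note that it does not extend scalars in the factor $Y$. The cycle
$\bar s=\sum_j\bar u_j\cdot(1\times\bar b_j)$ on $Y\times\Fl$ is defined over
$k$ and satisfies $\bar s_L=s_L$, so its push-forward to $Y$ is $[Y]$.
Repeat Steps 1 and 2 for the trivial torsor and the cycle $\bar s$, with the
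same $\Phi$, $c_{jl}$ and $z_{jl}$. We find that $\bar\alpha(\tilde e)$ is an
idempotent with image $\M(Y)$.

\emph{Step 4: the motive $N$.}
The isomorphism \eqref{borel} gives
$$\mathcal A=\End^*(\M(Y)\otimes C)\otimes\End^*(R).$$
By Lemma \ref{local} the map
$\id\otimes\chi\colon\mathcal A\to\End^*(\M(Y)\otimes C)$ is a ring
homomorphism whose kernel $I$ is nilpotent. Since $\chi(f)$ depends only on
$\bar f$, we have $\ker\bar\alpha\subset I$. By Step 3,
$\tilde e^2-\tilde e\in\ker\bar\alpha$. Hence
$e_0=(\id\otimes\chi)(\tilde e)$ is an idempotent of $\M(Y)\otimes C$. Let
$N$ be its image.

Put $e_1=e_0\otimes\id_R\in\mathcal A$. The element
$$v=\tilde ee_1+(1-\tilde e)(1-e_1)$$
has degree zero and is congruent to $1$ modulo $I$, so it is invertible. As
$\alpha(\tilde e)$ and $\alpha(e_1)$ are idempotents, we have
$\alpha(\tilde e)\alpha(v)=\alpha(v)\alpha(e_1)$. Thus their images $\M(X)$
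and $N\otimes R$ are isomorphic. The same identity for $\bar\alpha$ gives
$\M(Y)\cong N\otimes\bar R$.
\end{proof}

\begin{lem}\label{converse}
If $\M(X)\cong R\otimes N$ for some $N$, then $E$ is $p$-split over $k(X)$.
\end{lem}

\begin{proof}
Consider the motives $M$ for which the projection $M\otimes\M(Z)\to M$ has a
section. The motive $\M(Z)$ is one of them, by means of the diagonal. The
property passes to direct summands and to tensor products with any motive.
Hence it holds for $R\otimes N\cong\M(X)$. Composing a section with the
projection $\M(X\times Z)\to\M(Z)$, we get a cycle on $X\times Z$ whose
push-forward to $X$ is $[X]$. Its generic fiber is a $0$-cycle on $Z_{k(X)}$
of degree prime to $p$.
\end{proof}

The following statement is an analogue of Green's indecomposability theorem
for modular representations. It shows that for the generic torsor the
decompositions of $R\otimes N$ are exactly those coming from $N$.

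\begin{prop}\label{green}
Let $R$ be the motive of the generic torsor over $F=k(U/G)$, and let $N$,
$N'$ be motives over $k$. Then $R\otimes N_F\cong R\otimes N'_F$ if and only
if $N\cong N'$. Every direct summand of $R\otimes N_F$ is isomorphic to
$R\otimes N''_F$ for a direct summand $N''$ of $N$.
\end{prop}

\begin{proof}
By \ref{generic} and Lemma \ref{kunneth}, every morphism
$h\colon R\otimes N_F\to R\otimes N'_F$ has the form $\sum f_i\otimes g_i$,
where $f_i\in\End^*(R)$ and the $g_i$ are graded morphisms from $N$ to $N'$
over $k$. Put $h_0=\sum\chi(f_i)g_i$. Over $k(U)$ this is the component of
$h$ corresponding to the summand $\Lambda$ of $\bar R$. Since $k(U)/k$ is
purely transcendental, $h_0$ depends only on $h$. By Lemma \ref{local} the
assignment $h\mapsto h_0$ respects identities and composition, which proves
the first claim. If $h$ is an idempotent, then so is $h_0$, and
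$h-\id\otimes h_0$ lies in a nilpotent ideal. Hence $h$ and $\id\otimes h_0$
are conjugate, as in Step 4 above.
\end{proof}

To reach integral coefficients we use the lifting argument of
\cite[\S2]{PSZ}; see also \cite[\S3]{SZ15}.

\begin{prop}\label{integral}
Let $p\leq3$. Assume that $E$ splits over an extension of degree $p$, that
$\M(Y;\zz)$ is split, and that there is an admissible cycle on $X\times Z$.
Then $\M(X;\zz)$ is a direct sum of twists of an indecomposable motive
$\mathcal R$ which depends only on $E$ and reduces to $R$ modulo $p$.
\end{prop}

\begin{proof}
The motive $N$ of Proposition \ref{factor} is a summand of $\M(Y;\zz/p)$, so
it is split. Hence $\M(X;\zz/p)\cong\bigoplus_\nu R(i_\nu)$. The variety
$Z_{k(X)}$ has $0$-cycles of degree $p$ and of degree prime to $p$. So Lemma
\ref{nilp} applies to $X$ and to $Z$, with either ring of coefficients. By
\ref{transfer}, an integral cycle on a product of copies of $Y$ and $\Fl$ is
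rational as soon as it is rational modulo $p$.

Our decomposition induces a graded decomposition of $\Ch(Y)$. It lifts to one
of $\CH(Y;\zz)$, because $\mathrm{SL}_n(\zz)\to\mathrm{SL}_n(\zz/p)$ is onto.
The lifted projectors are rational. By Lemma \ref{nilp} they come from a
decomposition $\M(X;\zz)=\bigoplus_\nu M_\nu$ in which $M_\nu$ reduces to
$R(i_\nu)$. The same argument for $Z$ gives a summand $\mathcal R$ of
$\M(Z;\zz)$ reducing to $R$. A non-zero summand of $\mathcal R$ is non-zero
over $L$ by Lemma \ref{nilp}, hence non-zero modulo $p$. So $\mathcal R$ is
indecomposable.

Over $L$ an isomorphism modulo $p$ between $M_\nu$ and $\mathcal R(i_\nu)$ is
given by one invertible matrix in each degree. As $(\zz/p)^\times=\{\pm1\}$,
these lift to invertible integral matrices. The lifted isomorphism and its
inverse are rational, so they come from morphisms between $M_\nu$ and
$\mathcal R(i_\nu)$ over $k$. Both composites of these morphisms are
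invertible by Lemma \ref{nilp}. Thus $M_\nu\cong\mathcal R(i_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If \eqref{maindec} holds, then $g_3(E)$ vanishes over $k(X)$ by Lemma
\ref{converse}. Conversely, assume that it vanishes over $k(X)$. It has order
$3$ over $k$ and over $k(Y)$, so $E_Y$ is $3$-split by Lemma \ref{rostlem}.
Lemma \ref{universal} gives an equivariant cycle $u$ all of whose twists are
admissible. Now \eqref{maindec} follows from Proposition \ref{factor}. Part
(b) follows from Proposition \ref{integral}, the numbers $a_i$ being found
over $L$.

To prove (a), apply Proposition \ref{factor} over $F$ to a torsor $E'$ and
the cycle ${}_{E'}u$. The idempotent $e_0$ is determined by two pieces of
data: the element $\bar\alpha(\tilde e)$, and the isomorphism
$\M(\Fl)\cong C\otimes\bar R$ induced by \eqref{borel}. The first equals
$\bar\Phi^{-1}\circ m(\bar u)\circ\pi^t\circ\pi\circ\bar\Phi$. It is defined
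over $k$ and does not involve $E'$.

The second can be chosen the same for all $E'$ with $g_3(E')\neq0$. Indeed,
an isomorphism \eqref{borel} amounts to a system of homogeneous matrix units
in $\End^*(\M(Z))$. Take such a system for the generic torsor. By
\ref{generic} its image in $\End^*(\M(\Fl))$ comes from equivariant cycles,
so it is rational for $E'$. By Lemma \ref{nilp} it lifts to a system of matrix
units for $E'$. We obtain $\M({}_{E'}\Fl_F)\cong C\otimes R'$, where $R'$ has
the Poincar\'e polynomial $1+t^4+t^8$. By the Krull--Schmidt theorem
$R'\cong R_3(E')$.

Hence a single motive $N$ over $k$ serves for all $E'$, and
$\M(Y)\cong\bar R\otimes N$. Its uniqueness follows from Proposition
\ref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallthm}]
Twisting by $E$ is an equivalence between smooth projective $G$-varieties and
smooth projective $\mathcal G$-varieties. So $X=\tw Y$, where $Y$ satisfies
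the assumptions of Lemma \ref{stablem}. It remains to apply Lemma
\ref{universal} and Proposition \ref{factor}.

To see that the bound is optimal, choose a maximal $k$-torus of $\mathcal G$.
Its long roots generate a $k$-subgroup $H$ of type $\mathrm D_4$. A smooth
projective equivariant compactification $X$ of $\mathcal G/H$ has dimension
$24$ and a rational point. Hence $g_3(E)$ is non-zero over $k(X)$, and
\eqref{maindec} fails by Lemma \ref{converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Corollary \ref{iiiadm} and Proposition \ref{factor} show that (iii) implies
(ii), and Lemma \ref{converse} shows that (ii) implies (i).

Assume (i). By \ref{transfer} every cycle on $\Fl$ is rational over $k(X)$.
Since $\Ch(X\times Z)\to\Ch(Z_{k(X)})$ is onto, so is $\mu$. By Lemma
\ref{diagonal} the map $\iota^*\colon\Ch^{>0}(Y_L)\to Q$ is onto. Thus (iii)
follows if $\Ch^d(Y)\to\Ch^d(Y_L)$ is onto for all $d$ with $Q^d\neq0$. This
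settles case (a).

(b) Put $d=(p^n-1)/(p-1)$. By \cite[\S\S3--4]{KM13} the Rost motive of the
symbol is an indecomposable summand of $\M(Z)$ with the Poincar\'e polynomial
$1+t^d+\ldots+t^{(p-1)d}$. Hence it is isomorphic to $R$. By \eqref{poincare}
exactly one $j_i$ is non-zero, and $d_i=d$ for this $i$. So $Q$ is
concentrated in degree $d$. Theorem~4.3 of \cite{KM13}, which applies to
projective homogeneous $p$-generic splitting varieties, says that
$\Ch^d(Y)\to\Ch^d(Y_L)$ is onto provided the symbol is non-zero over $k(Y)$.
The latter holds because $Y$ is smooth and has a point of degree prime to
$p$.

(c) Here $\Ch(\Fl)$ is generated by divisors, so $Q=Q^1$. As $Z$ is
geometrically rational, every $L$-point of the Picard scheme of $Y$ is a
$k$-point. The cokernel of the map from $\Pic(Y)$ to the group of these
$k$-points is killed by $[k':k]$. Hence $\Ch^1(Y)\to\Ch^1(Y_L)$ is onto.

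(d) If $E$ is $p$-split, then $Q=0$. Otherwise the $p$-primary component of
$r(E)$ is non-zero by (R2). It keeps its order over $k'(Y)$, hence over
$k(Y)$. By Lemmas \ref{rostlem} and \ref{universal}, every homogeneous
$z\in\Ch^{>0}(\Fl)$ equals $\mu(\tw u)$ for an equivariant cycle $u$. The
cycle $\lambda(\tw u)$ is a K\"unneth component of $\bar u$, so it comes from
$\Ch(Y)$. By Lemma \ref{diagonal} the map
$\iota^*\colon\Ch^{>0}(Y)\to Q$ is onto, which is (iii).
\end{proof}

\begin{rem}
The assumption on $k(Y)$ in Theorem \ref{mainthm} cannot be replaced by
$g_3(E)\neq0$. Let $Y$ be a smooth projective curve lying on $Z$, equipped
with the trivial action. Then $X=Y$ and $E$ splits over $k(X)$. However,
\eqref{maindec} would make $\Ch(X_L)$ non-zero in two dimensions differing by
$8$.
\end{rem}

\begin{rem}\label{sharpint}
If $\M(Y;\zz)$ is not split, the factorization of Theorem \ref{genthm} need
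not lift to $\zz$, even when $E$ splits in degree $p$. Let
$G=\mathrm{PGL}_2$ and $p=2$, and let $E$ correspond to a quaternion division
algebra $D_2$. For a division algebra $D_3$ of degree $3$ put
$Y=\SB(M_2(k)\otimes D_3)$. Then $Y$ has a point of degree $3$, and
$X=\SB(D_2\otimes D_3)$ satisfies (i), hence (ii) and (iii). Suppose that
$\M(X;\zz)\cong\M(\SB(D_2);\zz)\otimes N$. Modulo $3$ the right hand side is
$N\oplus N(1)$. By \cite{PSZ} the left hand side is $M\oplus M(3)$, where
$M=\M(\SB(D_3);\zz/3)$ is indecomposable. This contradicts the Krull--Schmidt
theorem.
\end{rem}

\end{document}
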